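# Sharp step-size conditions for convergence of subgradient iterates on tame functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be locally Lipschitz and semialgebraic, or more generally definable in a polynomially bounded o-minimal structure. We prove that bounded subgradient sequences of $f$ converge whenever the steps are nonincreasing and square summable. With martingale noise having $p\ge2$ moments, we prove almost sure convergence for steps $O(k^{-1/2-1/(2p)})$. Both conditions are sharp.

## 1. Introduction

We study the recursion
$$x_{k+1}=x_k-\alpha_k(v_k+\xi_k),\qquad v_k\in D(x_k),\tag{1}$$
with deterministic steps $\alpha_k>0$ satisfying $\sum\alpha_k=\infty$. We make three assumptions throughout.

- The function $f:\mathbb R^n\to\mathbb R$ is locally Lipschitz. The map $D$ is locally bounded, with closed graph and nonempty convex values.
- $D$ is a conservative field for $f$. That is, along every absolutely continuous curve $\gamma$, for almost every $s$, we have $(f\circ\gamma)'(s)=\langle v,\gamma'(s)\rangle$ for all $v\in D(\gamma(s))$.
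- The restrictions of $f$ and $D$ to each ball are definable in a polynomially bounded o-minimal structure on the real field.

Examples are the Clarke subdifferential of a locally Lipschitz semialgebraic or subanalytic function [DDKL], and the convexified fields produced by backpropagation through such functions [BP].

### Previous results

Under standard hypotheses, the cluster points of a bounded sequence (1) are critical [DDKL, BP]. The question is whether the sequence itself converges.

Without noise, square-summable steps suffice if $f$ is convex [AIS], or definable with a locally Lipschitz gradient [AMA]. Whitney stratifiability together with the Łojasiewicz inequality does not suffice [RZ]. For the class above, Lai and Song [LS] proved convergence for decreasing steps of order $1/k$. Their diameter estimate also covers $k^{-\beta}$ when $\beta$ is close enough to $1$, depending on $f$. Chzhen and Schechtman [CS] gave another proof for steps $1/k$.

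With noise, the general results we know of require smoothness. For steps $k^{-\beta}$, Tadić [Tad] treats analytic $f$ when $\beta>3/4$. Dereich and Kassing [DK] treat $C^{1,1}$ Łojasiewicz functions, also allowing gradient-like drifts. For noise with $p$ moments they require
$$\beta>\max\{\tfrac23,\tfrac12+\tfrac1{2p}\}.$$
In the nonsmooth case, Bolte and Pauwels [BP, Remark 12] conjectured convergence of mini-batch iterates. Kong [K] gave a counterexample with $\sum\alpha_k^2=\infty$ and left faster decay open.

### New results

**Theorem A.** Suppose that $\xi_k=0$, that $(\alpha_k)$ is nonincreasing, and that $\sum\alpha_k^2<\infty$. Then every bounded sequence (1) converges to a point $x^*$ with $0\in D(x^*)$.

**Theorem B.** Let $p\ge2$ and $\beta_p=\frac12+\frac1{2p}$. Let $x_k,v_k$ be adapted to a filtration $(\mathcal F_k)$. Suppose that
$$\mathbb E[\xi_k\mid\mathcal F_k]=0,\qquad \mathbb E[|\xi_k|^p\mid\mathcal F_k]\le b(x_k),$$
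where $b$ is bounded on bounded sets. If $\alpha_k=O(k^{-\beta_p})$, then, almost surely on the event that $(x_k)$ is bounded, it converges to a point $x^*$ with $0\in D(x^*)$.

For bounded or Gaussian noise this covers $\alpha_k=k^{-\beta}$ for every $\beta\in(1/2,1]$. In particular, it covers mini-batch methods for finite sums. The range $\beta\le2/3$ improves on [Tad, DK] even for polynomial $f$.

**Theorem C.** Both conditions are sharp for semialgebraic $f$ and the Clarke subdifferential.

1. There is an $f$ on $\mathbb R^3$ with a bounded, nonconvergent, noise-free sequence (1) for every choice of steps $\alpha_k\downarrow0$ with $\sum\alpha_k^2=\infty$.
2. Let $p\ge2$ and $0<\beta<\beta_p$. There are an $f$ on $\mathbb R^4$, a starting index, and noise as in Theorem B such that, with $\alpha_k=k^{-\beta}$, the sequence is bounded and nonconvergent with positive probability.

The proof also shows that the subgradient method is a descent method up to an error linear in the step size, uniformly in time.

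**Theorem D.** For each ball $B$ there is a constant $C$ such that every noise-free sequence (1) in $B$ with steps at most $\eta$ satisfies $f(x_k)\le f(x_i)+C\eta$ for all $i\le k$.

### Method

Tao [Tao] proves convergence of variable-smoothing methods by making the vanishing parameter a variable of one fixed definable potential. O-minimality then gives estimates that are uniform as the parameter tends to zero.

In a similar spirit, we treat as variables the level, radius, height and slope of the boxes in which we observe the iterates. We obtain $C^{1,1}$ test functions $W$ with
$$|\langle\nabla W(x),v\rangle-\sigma|\le M|f(x)-c|\qquad(v\in D(x)),$$
with constants that are uniform at all scales. We use them to prove that $\sum\alpha_k|f(x_k)-c|<\infty$ for the limiting value $c$. The test functions with $\sigma=0$ then converge along the sequence, and they separate points.

The construction is a gradient analogue of the extension of Lipschitz stratified vector fields [M, P, NV]. Functions of class $C^1$ with stratified gradients appear in [DL]. The refinement operation below is modelled on Glaeser's [G].

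## 2. Gauges on the lifted space

Until Section 7 we fix a closed ball $B$. By rescaling $f,D,\xi_k,\alpha_k$, we assume that $f$ is $1$-Lipschitz on $B$ and that $|v|\le1$ for $v\in D(x)$, $x\in B$.

Constants $C$ may change from line to line. They may depend on a definable family, but never on its parameters. We set $0/0=0$ and $t/0=\infty$ for $t>0$. For $W\in C^{1,1}(\mathbb R^n)$, we write $[W]$ for the Lipschitz constant of $\nabla W$.

We use cell decomposition, monotonicity, uniform finiteness and definable choice freely [vdD]. We also use two further results.

**Preparation theorem** ([DS]; see also [N]). The domain of a definable function $\phi(a,s)$, with $s\in\mathbb R$, has a finite definable cover such that on each piece
$$\phi(a,s)=|s-\vartheta(a)|^\mu A(a)U(a,s),\qquad s\ne\vartheta(a),\quad \tfrac12\le U\le\tfrac32,$$
with $\mu\in\mathbb R$ and $\vartheta,A,U$ definable.

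**Whitney's $C^{1,1}$ extension theorem** [G, LG], in the case we need. Let $E\subset\mathbb R^n$, and let $\nu:E\to\mathbb R^n$ satisfy
$$|\nu(x)-\nu(x')|\le M|x-x'|,\qquad |\langle\nu(x),x'-x\rangle|\le M|x-x'|^2.\tag{2}$$
Then some $H\in C^{1,1}(\mathbb R^n)$ has $H=0$ and $\nabla H=\nu$ on $E$, and $[H]\le C_nM$.

Call a definable family $\varphi_a:I_a\to[0,\infty]$, with $I_a\subset\mathbb R$, *weakly bounded* if
$$\operatorname{meas}\{\varphi_a>K\}\le C/K\qquad\text{for all }a\text{ and all }K>0.$$
When differentiating a definable curve, we discard the finitely many points where it is not $C^1$.

**Lemma 1.**

(a) For any definable family of curves $\gamma_a$, the family $|\gamma_a'|/|\gamma_a|$ is weakly bounded.

(b) If $(\varphi_a)$ is weakly bounded, there is a definable family of nonempty finite sets $F_a$ with $\varphi_a(s)\le C/d(s,F_a)$.

*Proof.* (a) If $|\gamma_a'|>K|\gamma_a|$, the same inequality holds for some coordinate. So we may assume that $\gamma_a$ is scalar.

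Up to a finite set, $\{|\gamma_a'|>K|\gamma_a|\}$ is a union of boundedly many open intervals, on each of which $\gamma_a$ is $C^1$ and has one prepared form with $A(a)\ne0$. Let $J$ be a bounded subinterval of one of them. On the middle third of $J$, the quantity $|s-\vartheta(a)|$ varies by a factor of at most $2$. Hence $\log|\gamma_a|$ oscillates there by at most $|\mu|\log2+\log3$. Its derivative exceeds $K$ in absolute value, so $J$ has length at most $C/K$.

(b) Choose $F_a\supset\partial I_a$ so that $\varphi_a$ is monotone on each component of $I_a\setminus F_a$. Then $\varphi_a\ge\varphi_a(s)$ on an interval of length $d(s,F_a)$ to one side of $s$. ∎

We write $(c,x)$ for points of the lifted space $\mathbb R\times\mathbb R^n$, and $(\sigma,u)$ for vectors. A *gauge* is a definable function $N(c,x;\sigma,u)\in[0,\infty]$ that is an extended seminorm in $(\sigma,u)$. It is *tame* if $N(\gamma_a;\gamma_a')$ is weakly bounded for every definable family of curves $\gamma_a$. Maxima and positive multiples of tame gauges are tame.

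The *refinement* of $N$ is the gauge
$$N^\sharp(c,x;\sigma,u)=\sup_{y\in\mathbb R^n}\ \inf_{\zeta\in\mathbb R^n}\max\Big\{N(c,y;\sigma,\zeta),\frac{|\zeta-u|}{|y-x|}\Big\}.$$
Taking $y=x$ shows that $N^\sharp\ge N$. If $N^\sharp(c,x;\sigma,u)\le M$ with $0<M<\infty$, then for every $y$ there is $\zeta$ such that
$$N(c,y;\sigma,\zeta)\le2M,\qquad|\zeta-u|\le2M|y-x|.\tag{3}$$

**Lemma 2.** The following gauges are tame.

(a) The refinement of a tame gauge.

(b) For a definable $C^1$ submanifold $S\subset\mathbb R^{1+n}$, the gauge $N_S$ that equals $\infty$ if $(c,x)\in S$ and $(\sigma,u)$ is not tangent to $S$, and equals $0$ otherwise.

(c) The gauge $N_f$ that vanishes for $x\notin B$ and for $x\in B$ equals
$$\sup_{v\in D(x)}\frac{|\langle v,u\rangle-\sigma|}{|f(x)-c|}.$$

*Proof.* Write $\gamma_a=(c,x)$.

(a) On the set where $N^\sharp(\gamma_a;\gamma_a')>K$, choose definably a point $y=y_{a,K}(s)$ at which the infimum exceeds $K$. Taking $\zeta=y'(s)$ gives
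$$N(c,y;c',y')>K\quad\text{or}\quad|y'-x'|>K|y-x|.$$
Regard $K$ as one more parameter of the family. By tameness and Lemma 1(a), each alternative holds on a set of measure at most $C/K$.

(b) The set $\gamma_a^{-1}(S)$ is a finite union of points and intervals. On the intervals, $\gamma_a'$ is tangent to $S$.

(c) Almost everywhere on $\{x(s)\in B\}$, the gauge equals $|\phi'|/|\phi|$, where $\phi=f\circ x-c$. Apply Lemma 1(a). ∎

## 3. An extension theorem for gradients

For fixed $c,\sigma\in\mathbb R$ and $Z\subset\mathbb R^n$, put
$$\|W\|_{N,Z}=\max\Big\{[W],\ \sup_{z\in Z}N(c,z;\sigma,\nabla W(z))\Big\}.$$

**Theorem 3.** For each tame gauge $N$ there are a tame gauge $N'$ and a constant $C$ with the following property. Let $c,\sigma\in\mathbb R$, let $M>0$, and let $Z\ne\emptyset$. If $\|W\|_{N',Z}\le M$, then there is $\widetilde W$, with the same values and gradients as $W$ on $Z$, such that $\|\widetilde W\|_{N,\mathbb R^n}\le CM$.

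*Proof.* Call a set $X\subset\mathbb R^{1+n}$, with fibres $X_c$, *good* if the statement holds for every tame $N$ with the weaker conclusion $\|\widetilde W\|_{N,Z\cup X_c}\le CM$. The empty set is good. A finite union of good sets is good, by extending successively. We prove by induction on $j$ that definable sets with fibres of dimension at most $j$ are good. The case $j=n$ is the theorem.

Apart from a set with fibres of dimension less than $j$, such a set is a finite union of $C^1$ cells $S$ whose fibres have the following form, after a permutation of the $x$-coordinates:
$$S_c=\{(s,\psi_c(s)):s\in U_c\},\qquad U_c\subset\mathbb R^j\text{ open},\quad\|d\psi_c\|\le C.$$
To see this, decompose into cells and split each cell according to the largest Plücker coordinate of the tangent space of its fibre. Then list the corresponding $j$ coordinates directly after $c$ and decompose again.

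It suffices to show that such an $S$ is good. Put
$$N_1=\max(N,N_S),\qquad N_2=N_1^\sharp,\qquad N_3=N_2^\sharp.$$
Let $T_x$ be the tangent space of $S_c$ at $x$, and let $P_x$ be the orthogonal projection onto it. Note that $(0,u)$ is tangent to $S$ exactly when $u\in T_x$.

*Step 1: removing a smaller set.* If $j=0$, put $Y=\emptyset$ and skip this step.

Otherwise, lift to $S$ the lines in $U_c$ parallel to the coordinate axes. Apply the tameness of $N_2$ and Lemma 1(b) to these curves. The exceptional points form a definable family of sets $E_c\subset\mathbb R^j$ of dimension less than $j$. Enlarge $E_c$, keeping this property, so that it is closed, nonempty and contains $\partial U_c$.

Let $Y_c$ be the part of $\overline{S_c}$ lying over $E_c$. It has dimension less than $j$. For $x=(s,\psi_c(s))\notin Y_c$, put $\rho(x)=d(s,E_c)$. Then
$$d(x,Y_c)\le C\rho(x),\qquad N_2(c,x;0,u)\le C|u|/\rho(x)\quad(u\in T_x).\tag{4}$$
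The first bound follows by lifting a shortest segment from $s$ to $E_c$. The second follows from the bounds in the coordinate directions by subadditivity.

By (3), every unit vector of $T_x$ lies within $C|x-x'|/\rho(x)$ of $T_{x'}$. These spaces have equal dimension, so
$$\|P_x-P_{x'}\|\le C|x-x'|/\rho(x)\qquad(x'\in S_c).\tag{5}$$

*Step 2: the new gradient.* By induction, $Y$ is good. We may therefore assume that $Z\supset Y_c$ and, after scaling $(W,\sigma)$, that $\|W\|_{N_3,Z}\le1$.

For $x\in S_c\setminus Z$, let $\mathcal A_x$ be the set of $u$ such that $(\sigma,u)$ is tangent to $S$ at $(c,x)$. For each $z\in Z$, (3) provides $\zeta$ with
$$N_2(c,x;\sigma,\zeta)\le2,\qquad|\zeta-\nabla W(x)|\le3|x-z|.$$
In particular $\zeta\in\mathcal A_x$, so $\mathcal A_x$ is a translate of $T_x$.

Let $G(x)$ be the projection of $\nabla W(x)$ onto $\mathcal A_x$, and put $\nu(x)=\nabla W(x)-G(x)$. Then
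$$\nu(x)\perp T_x,\qquad|\nu(x)|\le3d(x,Z).\tag{6}$$
The vector $G(x)-\zeta$ lies in $T_x$ and has norm at most $3|x-z|$. Choosing $z$ with $|x-z|\le C\rho(x)$ and using (4), we obtain
$$N_2(c,x;\sigma,G(x))\le C.\tag{7}$$
When $j=0$, (7) holds because $G(x)=\zeta$.

*Step 3: Whitney's conditions.* Put $\nu=0$ on $Z$. We verify (2), with a uniform constant, for distinct $x,x'\in Z\cup S_c$.

Suppose that one of the points is in $Z$, which is always so when $j=0$, or that $|x-x'|\ge\rho(x)$. Then (4) and (6) give $|\nu(x)|+|\nu(x')|\le C|x-x'|$, and (2) follows.

Now let $x,x'\in S_c\setminus Z$ with $|x-x'|<\rho(x)$. By (7) and (3), $d(G(x),\mathcal A_{x'})\le C|x-x'|$. Since $[W]\le1$, the component of $\nu(x)-\nu(x')$ normal to $T_{x'}$ has norm at most $C|x-x'|$. Its tangential component is $(P_{x'}-P_x)\nu(x)$, which satisfies the same bound by (4)–(6).

Lifting a segment gives a path $\gamma$ in $S_c$ from $x$ to $x'$ of length at most $C|x-x'|$. Along it,
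$$|\langle\nu(x),\gamma'\rangle|\le|\nu(x)|\,\|P_\gamma-P_x\|\,|\gamma'|\le C|x-x'|\,|\gamma'|.$$
Integrating gives the second condition in (2).

Take $H$ from Whitney's theorem and put $\widetilde W=W-H$. Its gradient on $S_c\setminus Z$ is $G$. By (7) and $N\le N_2\le N_3$, the set $S$ is good. ∎

## 4. Test functions

Call $W$ a *$(c,\sigma,M)$-test function* if $[W]\le M$ and
$$|\langle\nabla W(x),v\rangle-\sigma|\le M|f(x)-c|\qquad(x\in B,\ v\in D(x)).$$

**Corollary 4.** There are a tame gauge $N$ and a constant $b_0\in(0,1]$ with the following properties.

(a) If $N(c,x;\sigma,u)\le M$ with $0<M<\infty$, there is a $(c,\sigma,M)$-test function with $\nabla W(x)=u$.

(b) For all $c$, $z$ and $r>0$, there is a $(c,0,1/r)$-test function with $W(z)=0$, $|\nabla W|\le1$, and $W(x)=b_0r$ whenever $|x-z|\ge r$.

*Proof.* Apply Theorem 3 to $N_f$.

For (a), take $Z=\{x\}$, a linear initial function, and $N=CN'$.

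For (b), take $Z=\{z\}\cup\{|x-z|\ge r\}$ and the initial function $r\chi(|x-z|^2/r^2)$. Here $\chi$ is smooth, $\chi(0)=0$, and $\chi=1$ on $[1,\infty)$. The gradient vanishes on $Z$, so the theorem applies with $\sigma=0$ and $M=C/r$. Divide the resulting function by a constant. The bound $|\nabla W|\le1$ follows from $[W]\le1/r$. ∎

We fix this $N$ and $b_0$ from now on. The next two lemmas are a Sard theorem and a Łojasiewicz inequality for $N$.

**Lemma 5.** Let $z,g\in\mathbb R^n$ and $r,\lambda>0$. Call a point $x\in B$ with $|x-z|\le r$ *regular* if some $u$ satisfies
$$|u|\le r/\lambda,\qquad N(f(x),x;1+\langle g,u\rangle,u)\le1/\lambda,$$
and *irregular* otherwise. The values of $h=f-\langle g,\cdot\rangle$ at irregular points form a set $\Sigma$ with at most $C$ components and measure at most $C\lambda$.

*Proof.* The sets $\Sigma$ form a definable family in $(z,g,r,\lambda)$, which bounds the number of components. For $s\in\Sigma$, choose definably an irregular point $x(s)$ with $h(x(s))=s$. Then $(f\circ x)'=1+\langle g,x'\rangle$. So for almost every $s\in\Sigma$,
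$$|x'|>r/\lambda\quad\text{or}\quad N(f\circ x,x;(f\circ x)',x')>1/\lambda.$$
Each coordinate of $x$ has boundedly many intervals of monotonicity, so $\int|x'|\le Cr$. The first alternative therefore holds on a set of measure at most $C\lambda$. So does the second, by tameness. ∎

**Lemma 6.** There are a nonempty finite set $F\subset\mathbb R$ and constants $A\ge1$, $\theta\in(1/2,1)$ with the following property. If $x\in B$ and $t=d(f(x),F)>0$, then some $u$ satisfies
$$|u|\le At^{-\theta},\qquad N(f(x),x;1,u)\le A/t.$$

*Proof.* For $c\in f(B)$, put
$$\mu(c)=\sup_{x\in B,\ f(x)=c}\ \inf_u\big(|u|+N(c,x;1,u)\big).$$
Lemma 5 with $g=0$ and $\lambda\to0$ shows that $\mu$ is finite almost everywhere. Being definable, it is finite and continuous outside a finite set $F$, in which we include the endpoints of $f(B)$. It remains to treat the levels $c=c_0\pm t$, for small $t$, on a fixed side of a point $c_0\in F$.

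For $K>0$ and $x\in B$ on level $c$, let
$$m_K(x)=\inf\{|u|:N(c,x;1,u)\le K/t\},$$
and let $\bar m_K(c)$ be its supremum over that level. Choose definably a point $x_K(c)\in B$ on the level with
$$m_K(x_K(c))\ge\tfrac12\min\{\bar m_K(c),1/t\}.$$
By tameness and Lemma 1(b), $N(c,x_K;1,x_K')\le C/t$ for all sufficiently small $t$, with $C$ independent of $K$. Fix $K=C$. Then $m_K(x_K(c))\le|x_K'(c)|$ for small $t$.

The bounded definable curve $x_K$ has a limit $\bar x$ as $t\to0$. Polynomial boundedness gives $|x_K-\bar x|=O(t^\varepsilon)$ for some $\varepsilon\in(0,1/2)$. Lemma 1 then gives $|x_K'|=O(t^{\varepsilon-1})$. As this is $o(1/t)$, we get $\bar m_K(c)=O(t^{\varepsilon-1})$. Take the worst constants over the finitely many choices of $c_0$ and side. ∎

## 5. Descent at the scale of the step size

Let $0<\eta\le1/2$. An *$\eta$-orbit* is a finite or infinite sequence $(x_k,v_k,\alpha_k)$ with
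$$x_k\in B,\qquad v_k\in D(x_k),\qquad0<\alpha_k\le\eta,\qquad|x_{k+1}-x_k|\le\eta.$$
A segment $x_i,\dots,x_k$ has *duration* $T=\sum_{l=i}^{k-1}\alpha_l$. We put $\omega=\sqrt{\eta(T+\eta)}$ and write $\Delta$ for an increment over the segment.

An orbit *passes* a function $W\in C^{1,1}$ if
$$\Big|\Delta W+\sum_{l=i}^{k-1}\alpha_l\langle\nabla W(x_l),v_l\rangle\Big|\le\omega+[W]\,\omega^2\tag{8}$$
on every segment at whose points $|\nabla W|\le2$. By Taylor's formula, a noise-free orbit of (1) passes every $W$.

To handle noise, we count the functions used. A statement holds *for tested orbits* if it holds for all $\eta$-orbits that pass a certain list of at most $\eta^{-C}$ functions. The list may depend on $\eta$ and on the data of the statement, but not on the orbit. Note that every subset of $B$ contains an $\eta$-net of itself with at most $\eta^{-C}$ points.

For $z\in B$ and $r,w>0$, define the *box*
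$$Q(z,r,w)=\{x\in B:|x-z|\le r,\ |f(x)-f(z)|\le w\}.$$
Fix $\tau=b_0/8$. If $|x_i-z|\le\eta$, the *exit index* $i^+$ for this box is the first $k>i$ at which either the duration from $i$ exceeds $\tau r^2/w$, or $|f(x_k)-f(z)|>w$. If there is no such $k$, put $i^+=\infty$.

**Lemma 7.** Suppose $\eta\le\tau\min(r,w)$. For tested orbits, $|x_i-z|\le\eta$ implies that $x_k\in Q(z,r,w)$ for $i\le k<i^+$.

*Proof.* Take $W$ from Corollary 4(b) with $c=f(z)$. On the segment from $i$ to $k$ we have $\omega^2\le2\tau^2r^2$. By (8),
$$W(x_k)\le\eta+Tw/r+\omega+\omega^2/r\le4\tau r<b_0r.$$
Hence $|x_k-z|<r$. ∎

A *$\delta$-frame of rank $j$* on $Q=Q(z,r,w)$ consists of:

- orthonormal vectors $e_1,\dots,e_j$;
- a *slope* $g=\sum g_me_m$ with $|g_m|\le2$ and $|g|\le w/r$;
- functions $W_1,\dots,W_j$ such that
$$|\nabla W_m(z)-e_m|\le\delta,\qquad[W_m]\le\delta/r,\qquad|\langle\nabla W_m(x),v\rangle-g_m|\le\delta w/r.$$

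The last inequality is required for all $x\in B$ with $|f(x)-f(z)|\le2w$ and all $v\in D(x)$. Every box has a frame of rank $0$, with $g=0$.

Suppose $\delta\le1/2$ and $\eta\le\delta\min(r,w)$. On the ball $|x-z|\le r$ we have $|\nabla W_m-e_m|\le2\delta$. On a segment in $Q$ with $T\le r^2/w$ we have $\omega^2\le2\delta r^2$. If the orbit passes the $W_m$, then (8) gives $|\langle e_m,\Delta x\rangle+g_mT|\le C\sqrt\delta\,r$. Consequently, every partial sum $\tilde g=\sum_{m\le j'}g_me_m$ satisfies
$$\big|\langle\tilde g,\Delta x\rangle+|\tilde g|^2T\big|\le C\sqrt\delta\,w.\tag{9}$$

**Proposition 8.** For $0\le j\le n$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose $Q=Q(z,r,w)$ has a $\delta$-frame of rank $j$ and slope $g$, and $\eta\le\delta\min(r,w)$. Then, for tested orbits, every segment in $Q$ with $T\le r^2/w$ satisfies
$$\Delta f\le-|g|^2T+\varepsilon w.$$

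*Proof.* We use downward induction on $j$. Choose positive constants
$$a,\quad\varepsilon',\quad\delta',\quad\kappa,\quad\delta$$
in this order, each sufficiently small in terms of $\varepsilon$ and its predecessors. For $j<n$, we require in particular that $\delta'$ work for rank $j+1$ and error $\varepsilon'$. The constants $C$ below do not depend on these choices.

Put $h=f-\langle g,\cdot\rangle$, and apply Lemma 5 with $\lambda=aw$.

*Step 1: enlarging the frame at a regular point.* Let $y\in Q$ be regular, with associated vector $u$, so that $|u|\le r/(aw)$. Take an $(f(y),1+\langle g,u\rangle,1/(aw))$-test function $V_0$ with $\nabla V_0(y)=u$.

The matrix $(\langle\nabla W_m(y),e_l\rangle)$ equals $I+O(\delta)$. Hence there are coefficients $b_m=\langle u,e_m\rangle+O(\delta|u|)$ such that
$$V=V_0-\sum b_mW_m$$
has $\nabla V(y)$ orthogonal to $e_1,\dots,e_j$. Moreover,
$$|\nabla V(y)|\le Cr/(aw),\qquad[V]\le C/(aw).$$
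If $x\in B$, $|f(x)-f(y)|\le2\kappa w$ and $v\in D(x)$, then
$$|\langle\nabla V(x),v\rangle-1|\le2\kappa/a+C\delta|u|w/r\le C\kappa/a.$$
Taking $x=y$ gives $|\nabla V(y)|\ge1/2$. This is impossible when $j=n$. In that case $Q$ has no regular points, and we go directly to Step 3.

For $j<n$, write $\nabla V(y)=e_{j+1}/q$, with $e_{j+1}$ a unit vector and $aw/(Cr)\le q\le2$. Put
$$W_{j+1}=qV,\qquad g'=g+qe_{j+1},\qquad w'=\kappa w,\qquad r'=w'/|g'|.$$
Then
$$q\ge a|g'|/C,\qquad w'/C\le r'\le r,\qquad\eta\le\delta'\min(r',w').$$

We check that these data form a $\delta'$-frame on $Q'=Q(y,r',w')$. For $m\le j$, we have $|\nabla W_m(y)-e_m|\le2\delta$ and $[W_m]\le\delta/r'$. The error in the third condition is at most $\delta w/r\le(C\delta/a)w'/r'$. The new function satisfies $\nabla W_{j+1}(y)=e_{j+1}$ and $[W_{j+1}]\le(C\kappa/a)/r'$. Its error in the third condition is at most $(C\kappa/a)w'/r'$.

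*Step 2: $h$ decreases from a regular point.* Fix an $\eta$-net of the set of regular points of $Q$. Our list consists of $W_1,\dots,W_j$ and, for each net point $y$, the lists for $Q'$ given by Lemma 7 and by the induction hypothesis. It has at most $\eta^{-C}$ members.

Let $x_l$ be regular and let $y$ be a net point within $\eta$ of it. Suppose that the exit index $l^+$ for $Q'$ is finite. By Lemma 7, the orbit lies in $Q'$ up to index $l^+-1$. Apply the induction hypothesis and (9) there, and add the last step, which costs at most $C\eta$. On the segment from $l$ to $l^+$ we obtain
$$\Delta f\le-|g'|^2T+2\varepsilon'w',\qquad\big|\langle g,\Delta x\rangle+|g|^2T\big|\le\varepsilon'w',\qquad|g'|^2T\le w'/2.$$

If the exit is caused by the duration, then $|g'|^2T>\tau w'$. Hence
$$\Delta h\le-q^2T+3\varepsilon'w'\le-(a/C)^2\tau w'+3\varepsilon'w'<0.$$

Otherwise $|f(x_{l^+})-f(y)|>w'$. The bound on $\Delta f$ excludes an upward exit, so $\Delta f\le-w'+\eta$. Hence
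$$\Delta h\le-w'+\eta+w'/2+\varepsilon'w'<0.$$

Also, from $l$ to any index before $l^+$, we have $\Delta h\le2w'+2|g|r'\le4w'$.

*Step 3: conclusion.* Traverse the given segment by moving from $l$ to $l^+$ when $x_l$ is regular, and to $l+1$ otherwise. Truncate the last move at the end of the segment if necessary.

A truncated move raises $h$ by at most $4\kappa w$. Every other move that raises $h$ starts at a value in $\Sigma$ and raises it by at most $C\eta$. So all values crossed upward by these moves lie in $\Sigma+[0,C\eta]$. By Lemma 5, over the whole segment,
$$\Delta h\le Caw+C\eta+4\kappa w.$$
Together with (9), this gives $\Delta f\le-|g|^2T+\varepsilon w$. ∎

**Proof of Theorem D.** Since $f$ is bounded on $B$, we may assume $\eta\le1/2$. Take $j=0$, $\varepsilon=1/4$ and a corresponding $\delta\le1/4$. Put $w=\eta/\delta$.

Suppose $f(x_k)>f(x_i)+w/2$, with $k>i$ minimal. Let $l\in[i,k)$ be the last index with $f(x_l)\le f(x_i)$. For large $r$, the segment from $l$ to $k$ lies in $Q(x_i,r,w)$ and has duration at most $r^2/w$. On it $\Delta f>w/2$, contradicting Proposition 8. ∎

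**Proposition 9.** There is a constant $C_0$ such that, for tested $\eta$-orbits, the set $I=\{k:d(f(x_k),F)>C_0\eta\}$ satisfies
$$\sum_{k\in I}\alpha_k\le C\eta^{1-2\theta}.$$
If the orbit has infinite total duration, then $I$ is finite.

*Proof.* Take $\delta\le\tau/8$ from Proposition 8 for $j=1$ and $\varepsilon=\tau/4$. Put $\kappa=\delta/(2A)$ and $K=1/(\kappa\delta)$. Fix an $\eta$-net of
$$R=\{x\in B:d(f(x),F)\ge K\eta\}.$$

Let $y$ be a net point and put $t=d(f(y),F)$. Lemma 6 and Corollary 4 give an $(f(y),1,A/t)$-test function $V$ with $\nabla V(y)=e_1/q$, where $|e_1|=1$ and $q\ge t^\theta/A$. Also $q\le1$, since $\langle\nabla V(y),v\rangle=1$ for $v\in D(y)$.

Put $w=\kappa t$ and $r=w/q$. Then $qV$ defines a $\delta$-frame of rank $1$ and slope $qe_1$ on $Q(y,r,w)$, and $\eta\le\delta\min(r,w)$. Our list consists of the lists for these boxes.

Traverse the orbit as follows. If $x_l\notin R$, move to $l+1$. Otherwise choose a net point $y$ within $\eta$ of $x_l$ and move to the exit index $l^+$. Call this second kind of move an *excursion*. At most one excursion is unfinished, and none is if the total duration is infinite.

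The steps of an excursion sum to at most
$$\tau w/q^2+\eta\le Ct^{1-2\theta},$$
and its $f$-values stay within $w+\eta\le t/4$ of $f(y)$. For a finished excursion, Lemma 7 and Proposition 8 give $\Delta f\le-q^2T+\tau w/2$. This excludes an upward exit. For either remaining kind of exit,
$$\Delta f\le-\tau w/2=-\tau\kappa t/2.\tag{10}$$

Call an excursion *high* if $t\ge2(K+1)\eta$. Every index outside the high excursions has $d(f(x_k),F)\le3(K+1)\eta$. We take $C_0=3(K+1)$.

Moves that raise $f$ start outside $R$, so they cross only levels within $(K+1)\eta$ of $F$. The intervals $J=(f(x_{l^+}),f(x_l))$ of finished high excursions contain no such level. They are therefore pairwise disjoint. By (10), each has length at least $\eta/C$, so there are finitely many.

By (10) again, the duration of such an excursion is at most $C\int_Jd(c,F)^{-2\theta}\,dc$. Their total duration is thus at most
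$$C\int_{d(c,F)\ge\eta}d(c,F)^{-2\theta}\,dc\le C\eta^{1-2\theta}.$$
An unfinished excursion contributes at most $C\eta^{1-2\theta}$ more. ∎

## 6. Proofs of Theorems A and B

It suffices to work on the event that all iterates lie in $B$. We replace $\xi_k$ by $\xi_k1_{\{x_k\in B\}}$. This changes nothing on that event and makes the conditional moments uniformly bounded.

Put $\eta_m=2^{-m}$ and $I_m=\{k:d(f(x_k),F)>C_0\eta_m\}$. Both theorems follow from the claim that
$$\text{every }I_m\text{ is finite, and}\qquad\sum_m\eta_m\sum_{k\in I_m}\alpha_k<\infty.\tag{11}$$

### The claim implies convergence

In both theorems $\sum\alpha_k^2<\infty$. Hence $\sum|x_{k+1}-x_k|^2<\infty$ almost surely.

By (11), $d(f(x_k),F)\to0$ and $\sum\alpha_kd(f(x_k),F)<\infty$. Since $F$ is finite and the increments tend to zero, $f(x_k)$ converges to some $c\in F$, and
$$\sum\alpha_k|f(x_k)-c|<\infty.$$

Consider the countably many functions $W$ of Corollary 4(b) with level in $F$ and with rational $z$ and $r$. For those with level $c$,
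$$W(x_{k+1})-W(x_k)=-\alpha_k\langle\nabla W(x_k),\xi_k\rangle+O\Big(\frac{\alpha_k|f(x_k)-c|+|x_{k+1}-x_k|^2}{r}\Big).$$
The first term is the increment of an $L^2$-bounded martingale, and the second is summable. So, almost surely, $W(x_k)$ converges for all these $W$.

Suppose that $x'\ne x''$ are cluster points. Choose rational $r<|x'-x''|/2$ and rational $z$ with $|z-x'|<b_0r$. Then $W(x')<b_0r=W(x'')$, a contradiction. Thus $x_k$ converges to some $x^*$.

The series $\sum\alpha_k\xi_k$ converges almost surely, so $\sum\alpha_kv_k$ converges. If $0\notin D(x^*)$, separation and upper semicontinuity give a vector $u$ with $\langle u,v_k\rangle\ge1$ for large $k$. This contradicts $\sum\alpha_k=\infty$.

### Proof of (11) for Theorem A

The tail on which $\alpha_k\le\eta_m$ is an $\eta_m$-orbit that passes every function. By Proposition 9, $I_m$ is finite and
$$\sum_m\eta_m\sum_{k\in I_m}\alpha_k\le\sum_m\eta_m\sum_{k:\,\alpha_k>\eta_m}\alpha_k+C\sum_m\eta_m^{2-2\theta}\le2\sum_k\alpha_k^2+C.\qquad∎$$

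### Proof of (11) for Theorem B

Write $\beta=\beta_p$ and $\varepsilon=(1-\theta)/(2p)$. For large $m$, put
$$\eta=\eta_m,\qquad\lambda=\eta^{1+\varepsilon},\qquad K=\lceil\eta^{-(1-\varepsilon)/(1-\beta)}\rceil.$$
We have $p\beta-1=p(1-\beta)$ and $\beta/(1-\beta)=(p+1)/(p-1)$. It follows that $\alpha_k\le\lambda$ for $k\ge K$, and that
$$\sum_{k<K}\alpha_k\le C\eta^{\varepsilon-1},\qquad\sum_{k\ge K}\alpha_k^p\le C\eta^{p(1-\varepsilon)},\qquad\sum_{k\ge K}\alpha_k^{2p-1}\le C\eta^{(2p+1)(1-\varepsilon)}.\tag{12}$$

Call $k\ge K$ a *jump* if $\alpha_k|\xi_k|>\lambda$. By Markov's inequality, the number $J_m$ of jumps satisfies
$$\mathbb EJ_m\le C\eta^{-2p\varepsilon}=C\eta^{\theta-1}.\tag{13}$$
We show that between jumps the sequence passes the list $\mathcal W_m$ of Proposition 9. This list is deterministic.

Put $y_k=\alpha_k\xi_k1_{\{\alpha_k|\xi_k|\le\lambda\}}$. Since $\xi_k$ is centred, $|\mathbb E[y_k\mid\mathcal F_k]|\le C\alpha_k^p\lambda^{1-p}$. On any segment beyond $K$, the Cauchy–Schwarz inequality and (12) give
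$$\sum_l|\mathbb E[y_l\mid\mathcal F_l]|\le C\sqrt{T\eta^{3-(4p-1)\varepsilon}}\le C\sqrt\eta\,\omega.\tag{14}$$

Consider the sequences
$$X_k=|y_k|^2/\lambda\qquad\text{and}\qquad X_k=\langle\nabla W(x_k),y_k\rangle1_{\{|\nabla W(x_k)|\le2\}}\quad(W\in\mathcal W_m).$$
The martingale differences $\bar X_k=X_k-\mathbb E[X_k\mid\mathcal F_k]$ are bounded by $4\lambda$. Their conditional variances are at most $C\alpha_k^2\le C\lambda\alpha_k$. On each fixed segment beyond $K$, Freedman's martingale form of Bernstein's inequality [F] gives
$$\mathbb P\Big(\Big|\sum_l\bar X_l\Big|>\frac\omega8\Big)\le2\exp\Big(-\frac{\omega^2}{C\lambda(T+\omega)}\Big)\le2\exp(-\eta^{-\varepsilon}/C).$$
For $K'\ge K$, Doob's inequality gives
$$\mathbb P\Big(\sup_k\Big|\sum_{l=K'}^k\bar X_l\Big|>\frac\eta{16}\Big)\le C\eta^{-2}(K')^{1-2\beta}.$$

Let $K'$ be a sufficiently large fixed integer power of $1/\eta$. Take a union bound over the polynomially many sequences $X$ and the segments in $[K,K']$. Outside an event of probability $O(\eta)$,
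$$\Big|\sum_l\bar X_l\Big|\le\omega/4\quad\text{for all }X\text{ and all segments beyond }K.\tag{15}$$
By the Borel–Cantelli lemma, almost surely (15) holds for all large $m$. Fix such an $m$.

Applying (15) to $X_k=|y_k|^2/\lambda$ gives
$$\sum_l(\alpha_l^2+|y_l|^2)\le C\lambda(T+\omega)\le\omega^2.$$
If $l\ge K$ is not a jump, then $x_{l+1}-x_l=-\alpha_lv_l-y_l$ has norm at most $2\lambda\le\eta$. Taylor's formula, (14) and (15) now give (8) for every $W\in\mathcal W_m$ on segments without jumps.

Cutting after each jump therefore divides the tail $k\ge K$ into $J_m+1$ tested orbits. The last has infinite duration, so $I_m$ is finite. Since the sets $I_m$ increase with $m$, all of them are finite. By Proposition 9 and (12),
$$\eta_m\sum_{k\in I_m}\alpha_k\le C\eta_m^\varepsilon+C(J_m+1)\eta_m^{2-2\theta}.$$
By (13), the right-hand sides have summable expectations. This proves (11) almost surely. ∎

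## 7. Proof of Theorem C

### Part 1

Let
$$f(y,u,z)=yu+\max\{2|u|,\ |z|-4|u|\}.$$
The limiting gradients at $(y,0,0)$ include the four vectors $(0,y\pm4,\pm1)$. So for $|y|\le1$,
$$\partial f(y,0,0)\supset\{0\}\times[-3,3]\times\{0\}.$$

Stay at the origin until an even index after which $3\alpha_k^2\le1/2$. At each subsequent even $k$, with $x_k=(y,0,0)$, choose a sign $e$ and take
$$v_k=\big(0,-(y+2e)\alpha_{k+1}/\alpha_k,0\big).$$
Then $x_{k+1}=(y,u,0)$, where $u=\alpha_{k+1}(y+2e)$ has sign $e$. Near this point $f$ is smooth, and $\nabla f(x_{k+1})=(u,y+2e,0)$. Therefore
$$x_{k+2}=\big(y-\alpha_{k+1}^2(y+2e),0,0\big).$$

Each pair of steps moves $y$ in a direction of our choice by an amount between $\alpha_{k+1}^2$ and $3\alpha_{k+1}^2$. By monotonicity, $\sum_{k\text{ even}}\alpha_{k+1}^2=\infty$. So we can make $y$ pass $1/2$ and $-1/2$ alternately while remaining in $[-1,1]$. ∎

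### Part 2

Choose $\varepsilon\in(0,1/4)$ with $p(2\beta-1+2\varepsilon)\le1$, and an even integer $m>4/\varepsilon$. Put
$$\phi(u,s)=\max\{-s^m,\min\{u,s^m\}\},\qquad f(y,s,u_1,u_2)=2\phi(u_1,s)+y\,\phi(u_2,s).$$
Let $\ell_k=k^{\beta-1}$ and $R_k=s_k^m/\ell_k$. Start at a large index $k_0$ with $y=0$, $s=\ell_{k_0}^{1/m}$ and $u=3\ell_{k_0}(1,1)$.

*The noise.* At time $k$, define target signs $e=(e_1,e_2)$ as follows.

- Set $e_1=1$ if $R_k\ge1$, and $e_1=-1$ otherwise.
- Set $e_2=\operatorname{sgn}y_k$ if $|y_k|\ge1/2$. Otherwise let $e_2$ be the current sign of $u_2$.

Put $d_k=3\ell_ke-u$ if this vector has norm at most $10\ell_k$, and $d_k=0$ otherwise.

Let the variables $Z_k$ be independent. Each equals $1$ with probability $k^{\varepsilon-1}$, equals $-k^{2\varepsilon}$ with probability $k^{-\varepsilon-1}$, and equals $0$ otherwise. Define
$$\xi_k=-\alpha_k^{-1}Z_k\,(0,0,d_k).$$
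This noise has conditional mean zero. Its conditional $p$-th moment is at most $Ck^{p(2\beta-1+2\varepsilon)-1}\le C$.

Call $k$ a *reset* if $Z_k=1$. Consider the event that no $Z_k$ with $k\ge k_0$ is negative, and that every interval $[k,k+k^{1-\varepsilon/2}]$ with $k\ge k_0$ contains a reset. Its complement has probability at most
$$\sum_{k\ge k_0}\big(k^{-1-\varepsilon}+\exp(-k^{\varepsilon/2}/2)\big),$$
which is less than $1/2$ for large $k_0$. We work on this event. Below, $o(1)$ refers to $k_0\to\infty$, uniformly in $k\ge k_0$.

*The dynamics.* We show inductively that
$$|u_i|/\ell_k\in[3,4],\qquad R_k\in[1/2,2],\qquad|y_k|\le1.\tag{16}$$
While (16) holds, $f=(2a_1+ya_2)s^m$ near $x_k$, where $a_i=\operatorname{sgn}u_i$. So $u$ changes only at resets, when it becomes $3\ell_ke$. Between resets $\ell_k$ decreases by a factor $1+o(1)$, which preserves the first condition in (16). Moreover,
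$$y_{k+1}-y_k=-\frac{a_2R_k}{k},\qquad\frac{s_{k+1}}{s_k}=1-\frac{m(2a_1+y_ka_2)R_k}{ks_k^2}.$$

Here $s_k^{-2}\asymp k^\chi$, where $\chi=2(1-\beta)/m\in(0,\varepsilon/2)$. Since $\log(\ell_{k+1}/\ell_k)=O(1/k)$, the increment of $\log R_k$ has sign $-a_1$ and size $\asymp k^{\chi-1}$. Hence both $\log R_k$ and $y_k$ vary by $o(1)$ between consecutive resets.

By the choice of $e_1$, the ratio $R_k$ can increase only if it was at most $1$ at the preceding reset, and can decrease only if it was at least $1$ there. (We count the start as a reset.) So $R_k=1+o(1)$. In the same way, $|y_k|\le1/2+o(1)$. This proves (16), and the sequence is bounded.

Finally, $y_k$ moves by at least $1/(2k)$ per step. It keeps its direction until it reaches the threshold $\pm1/2$ ahead of it, and it reverses at the next reset. Since $\sum1/k=\infty$, it crosses $[-1/2,1/2]$ infinitely often. ∎
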